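\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\ve}{\varepsilon}

\title{\bf Isolated singularities of an elliptic equation with exponential and gradient reaction: classification and the scale invariant bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We consider solutions of $-\Delta u-m|\nabla u|^q-e^u=0$ in a punctured ball of $\R^N$, with $N\geq3$, $m\geq0$ and $1<q<2$. If $m>0$ and $|x|^2e^u$ is bounded, we show that $u$ has one of the four behaviours known for radial solutions. We then ask whether this bound is automatic. In dimension $3$ it follows from $|\nabla u|\in L^{q+1}$, and when $m=0$ it holds for every solution bounded from below. In dimensions $N\geq12$ it is false for all $m$ and $q$: there are positive solutions of finite energy for which $e^u$ exceeds any prescribed power of $1/|x|$ along a line.}

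\tableofcontents

\section{Introduction}

This article is concerned with the behaviour at the origin of the solutions of
\begin{equation}\label{E}
-\Delta u-m|\nabla u|^q-e^u=0
\end{equation}
in $B_{r_0}\setminus\{0\}\subset\R^N$. Throughout, $N\geq3$, $m\geq0$ and $1<q<2$. Two simpler equations compete near the singular point. The first is the {\it Emden-Chandrasekhar equation} $-\Delta u=e^u$. In spherical coordinates $(r,\sigma)$ it has the solutions $-2\ln r+\omega(\sigma)$, where
\begin{equation}\label{S}
\Delta'\omega-2(N-2)+e^\omega=0\quad\text{on }S^{N-1}.
\end{equation}
The second is the {\it viscous Hamilton-Jacobi equation} $-\Delta u=m|\nabla u|^q$. For $m>0$ and $q<\frac N{N-1}$ it has the solution $-\Lambda|x|^{-\beta}$, where
\begin{equation}
\beta=\frac{2-q}{q-1},\qquad \kappa=\frac{(N-1)q-N}{q-1},\qquad \Lambda=\frac1\beta\Big(-\frac\kappa m\Big)^{\frac1{q-1}}.
\end{equation}
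Since the problem is local, we take $r_0\leq1$, and a solution is always a function in $C^2(\overline B_{r_0}\setminus\{0\})$. We call it {\it regular} if it extends to a $C^2$ solution in $B_{r_0}$. We write $g=m|\nabla u|^q$. The average of $u$ on $\partial B_\rho(x)$ is $\bar u(x,\rho)$, and $\bar u(r)=\bar u(0,r)$.

For $m>0$, equation \eqref{E} was studied by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV}, following the work \cite{BV25} on the case $m<0$. They classify the radial solutions. Their description of the non-radial ones rests on the scale invariant bound
\begin{equation}\label{H}
|x|^2e^{u}\in L^\infty(B_{r_0}).
\end{equation}
Their Theorem 1.8, which relies on Simon's theory \cite{Si} and which we shall use, reads as follows: {\it if $m>0$ and $|x|^2e^u$ lies between two positive constants near $0$, there is a solution $\omega$ of \eqref{S} such that}
\begin{equation}\label{conv}
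\lim_{r\to0}\big(u(r,\sigma)+2\ln r\big)=\omega(\sigma)\quad\text{\it uniformly on }S^{N-1}.
\end{equation}
Under \eqref{H} alone, their Theorem 1.9 gives a partial description. They point out that no a priori estimate such as \eqref{H} is known, even for $m=0$.

Our first result is such an estimate in dimension $3$.

\begin{theorem}\label{T1}
Let $N=3$ and let $u$ be a solution of \eqref{E} in $B_{r_0}\setminus\{0\}$. Then \eqref{H} holds under each of the following assumptions:

\smallskip\noindent (a) $m>0$ and $|\nabla u|\in L^{q+1}(B_{r_0})$;

\noindent (b) $m>0$, $q\geq\frac32$, and $|x|^se^u$ is bounded for some $s<\frac2{q-1}$;

\noindent (c) $m=0$ and $u$ is bounded from below.
\end{theorem}

Assumptions (a) and (b) are subcritical for the scaling of the Emden-Chandrasekhar equation, since $q+1<3$ and $\frac2{q-1}>2$. In (c) nothing is assumed on the growth or on the energy of $u$. The proof uses a monotonicity formula whose centre is allowed to move. Its main step is to prevent $\bar u(r)+2\ln r$ from drifting slowly to $-\infty$ while $e^u$ concentrates.

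Next we show that, in every dimension, \eqref{H} alone leaves only the behaviours of the radial solutions.

\begin{theorem}\label{T2}
Let $N\geq3$, $m>0$, and let $u$ be a solution of \eqref{E} in $B_{r_0}\setminus\{0\}$ satisfying \eqref{H}. Then exactly one of the following holds:

\smallskip\noindent 1- $u$ is regular.

\noindent 2- There is a solution $\omega$ of \eqref{S} for which \eqref{conv} holds.

\noindent 3- $q<\frac N{N-1}$ and $\lim_{x\to0}|x|^{N-2}u(x)=\gamma$ for some $\gamma<0$.

\noindent 4- $q<\frac N{N-1}$ and $\lim_{x\to0}|x|^{\beta}u(x)=-\Lambda$.
\end{theorem}

This settles the cases left open in \cite[Theorem 1.9]{BGV}. The function $|x|^2e^u$ cannot oscillate between $0$ and a positive value. The removability statement holds for all $q$, and not only for $q\geq\frac N{N-1}$. Finally, the limit in Assertion 4 is obtained without assuming that $u$ is bounded from above. The two theorems together give the following.

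\begin{corollary}\label{C}
Under the assumptions of Theorem \ref{T1}, either $u$ is regular, or there is $\xi\in\R^3$ with $|\xi|<1$ such that
\[
u(x)=\ln\frac{2(1-|\xi|^2)}{(|x|-\xi\cdot x)^2}+o(1)\quad\text{as }x\to0.
\]
\end{corollary}

One would like Theorem \ref{T2} to hold with no assumption at all. Our last result shows that it does not, even for positive solutions of finite energy.

\begin{theorem}\label{T3}
Let $N\geq12$, $m\geq0$, $1<q<2$, and write $x=(y,z)\in\R^{11}\times\R^{N-11}$. For every integer $j\geq2$ there are $R,C>0$ and a positive solution of \eqref{E} in $B_R\setminus\{0\}$ such that
\begin{equation}\label{II}
\frac{C^{-1}}{|y|^2+|x|^{4j/3}}\leq e^{u(x)}\leq\frac{C}{|y|^2+|x|^{4j/3}},\qquad|\nabla u(x)|\leq Ce^{u(x)/2}.
\end{equation}
In particular $|\nabla u|\in L^t(B_R)$ for every $t<11$, and $|x|^2e^u\to\infty$ as $x\to0$ along $\{y=0\}$.
\end{theorem}

The construction is modelled on that of Sz\'ekelyhidi \cite{Sz}, who built minimal hypersurfaces with an isolated singularity and a cylindrical tangent cone.

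Two questions remain open here. We do not know whether \eqref{H} can fail when $4\leq N\leq11$. For $N=3$ we do not know whether it holds with none of (a), (b), (c).

\section{The case $m=0$}

For comparison we recall what was known for $-\Delta u=e^u$ with $N=3$.

\smallskip\noindent 1- The solutions of \eqref{S} on $S^2$ come from the conformal group (see \cite{On,BV91}). They are given by
\begin{equation}\label{Mob}
e^{\omega(\sigma)}=\frac{2(1-|\xi|^2)}{(1-\xi\cdot\sigma)^2},\qquad|\xi|<1.
\end{equation}

\noindent 2- Bidaut-V\'eron and V\'eron \cite{BV91} proved that a solution satisfying \eqref{H} is regular, or satisfies \eqref{conv}, or satisfies $|x|u(x)\to\gamma<0$.

\smallskip\noindent 3- Da Lio and Hyder \cite[Theorem 1.4]{DH} obtained \eqref{conv} at the singular points of a stationary weak solution, provided that $\rho^{-1}\int_{B_\rho(x)}|\nabla u|^2$ is bounded uniformly in $x$ and $\rho$. This is the result closest to Theorem \ref{T1}(c), in which neither stationarity at the origin nor this Morrey bound is assumed. Partial regularity of stationary solutions in all dimensions was recently proved in \cite{FWWW}.

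\section{A priori estimates}

\subsection{Estimate of the gradient}

We use the Bernstein estimate of \cite{BV25,BGV} in the following form.

\begin{lemma}\label{Bern}
If $u$ solves \eqref{E} near $\overline B_{2d}(x_0)$ and $e^u\leq Md^{-2}$ in this ball, then $m|\nabla u|^{q-1}\leq C(N,q,M)\,d^{-1}$ in $B_d(x_0)$.
\end{lemma}

\begin{proof}
Where $Z=|\nabla u|^2$ is positive, $u$ is smooth and Bochner's formula gives
\[
\tfrac12\Delta Z\geq\tfrac{m^2}NZ^q-e^uZ-\tfrac{mq}2Z^{\frac{q-1}2}|\nabla Z|.
\]
Set $\zeta=1-|x-x_0|^2/(4d^2)$ and $Y=md\,\zeta Z^{\frac{q-1}2}$. At a positive maximum of $Y$ we have $|\nabla Z|\leq CZ/(\zeta d)$ and $\Delta Z\leq CZ/(\zeta d)^2$. Hence $Y^2\leq C(M+1+Y)$ at that point.
\end{proof}

Thus in $B_d(x_0)$ the equation takes the linear form
\begin{equation}\label{lin}
\Delta u+b\cdot\nabla u=-e^u,\qquad b=m|\nabla u|^{q-2}\nabla u,\qquad|b|\leq C/d,
\end{equation}
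to which the Harnack inequality and the interior gradient estimates of \cite{GT} apply.

\subsection{The energy in dimension 3}

In the rest of this section $N=3$, and $u$ satisfies (a), (b) or (c).

\begin{lemma}\label{fin}
We have $u\in H^1(B_{r_0})$, the functions $e^u$, $g$, $g|\nabla u|$ are integrable, and \eqref{E} holds in the sense of distributions in $B_{r_0}$. In particular $u$ is superharmonic and bounded from below.
\end{lemma}

\begin{proof}
{\it Case (a).} Here $u\in H^1$, and $g$, $g|\nabla u|$ are integrable. Let $\eta_\epsilon$ be standard cut-off functions vanishing near $0$, so that $\|\nabla\eta_\epsilon\|_{L^2}\to0$. Testing the equation with $\eta_\epsilon\varphi$, for $0\leq\varphi\in C_c^\infty(B_{r_0})$, gives the remaining claims.

\smallskip\noindent{\it Case (b).} We reduce this case to (a), and we may assume $s\geq2$. The function
\[
\psi_\epsilon(r)=\int_r^{r_0}t^{-2}\Big(m(q-1)\int_\epsilon^t\tau^{2-2q}d\tau\Big)^{-\frac1{q-1}}dt
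\]
solves $\Delta\psi=m|\nabla\psi|^q$ for $\epsilon<|x|<r_0$ and is infinite on $|x|=\epsilon$. Since $\Delta(-u)>m|\nabla u|^q$, the function $-u-\psi_\epsilon$ has no interior maximum. As $q\geq\frac32$, we have $\psi_\epsilon\to0$ when $\epsilon\to0$. So $u$ is bounded from below, as in \cite[Theorem 1.2]{BGV}, and $|u|\leq C\ln\frac1{|x|}$ near $0$. From \eqref{lin} with $d=|x|^{s/2}/4$ we get $|\nabla u|\leq C|x|^{-s/2}\ln\frac1{|x|}$.

Let $\eta$ be a cut-off function for the annulus $A_r=B_{2r}\setminus B_r$, with $r$ small. Then
\[
\int(e^u+g)\eta^2=-\int u\Delta\eta^2\leq Cr\ln\tfrac1r,
\]
\[
\int|\nabla u|^2\eta^2=\int(e^u+g)u\eta^2+\tfrac12\int u^2\Delta\eta^2\leq Cr\ln^2\tfrac1r.
\]
Hence $\int_{A_r}|\nabla u|^{q+1}\leq Cr^{1-s(q-1)/2}(\ln\frac1r)^{q+1}$, which is summable over dyadic $r$.

\smallskip\noindent{\it Case (c).} By the Brezis-Lions lemma \cite{BL}, $e^u\in L^1$ and $-\Delta u=e^u+c\delta_0$ with $c\geq0$. The integrability of $e^u$ forces $c=0$. Let $v$ be the Newtonian potential of $d\mu=e^u{\bf 1}_{B_{r_0}}dx$. Then $u-v$ is harmonic in $B_{r_0}$, with bounded gradient.

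We now use the classical virial identity with the field $X(x)=(1-\epsilon/|x|)_+x$. This field is $1$-Lipschitz, vanishes near $0$, and is the gradient of a convex function. The quantity
\[
\int X\cdot\nabla u\,d\mu=\int_{\partial B_{r_0}}e^uX\cdot{\bf n}-\int{\rm div}X\,d\mu
\]
is bounded independently of $\epsilon$. The same is therefore true of
\[
-\int X\cdot\nabla v\,d\mu=\frac1{8\pi}\iint\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^3}\,d\mu(x)\,d\mu(x').
\]
The last integrand is nonnegative and tends to $|x-x'|^{-1}$ as $\epsilon\to0$. By Fatou's lemma $\int v\,d\mu<\infty$, that is, $\nabla v\in L^2$.
\end{proof}

Put $R_0=r_0/2$. For $|x|\leq R_0/2$ and $0<\rho<R\leq R_0$ we define
\[
a(x,\rho)=\bar u(x,\rho)+2\ln\rho,\qquad\Theta(x,\rho)=\frac1\rho\int_{B_\rho(x)}(e^u+g),
\]
\[
\CE(x,\rho)=\frac1\rho\int_{B_\rho(x)}\Big(\frac12|\nabla u|^2-e^u\Big)+8\pi a(x,\rho),
\]
\[
\CD(x;\rho,R)=\int_{B_R(x)\setminus B_\rho(x)}\frac{\big((x'-x)\cdot\nabla u(x')+2\big)^2}{|x'-x|^3}\,dx'.
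\]
These quantities are invariant under $u\mapsto u(r\,\cdot)+2\ln r$, $g\mapsto r^2g(r\,\cdot)$. The equation and the Cauchy-Schwarz inequality give
\begin{equation}\label{aa}
\rho\,\partial_\rho a=2-\frac\Theta{4\pi},\qquad\big(a(x,R)-a(x,\rho)\big)^2\leq\frac1{4\pi}\,\CD(x;\rho,R)\ln\frac R\rho.
\end{equation}
For $m=0$ the next formula is an integrated form of the energy identity on the cylinder used in \cite{BV91}, and the analogue of Pacard's formula \cite{Pa}. We need it for balls which contain the singularity without being centred at it.

\begin{lemma}\label{mon}
There is a constant $A$, independent of $x,\rho,R$, such that
\begin{equation}\label{M}
\CE(x,\rho)+\CD(x;\rho,R)+2\int_\rho^R\frac{dt}{t^2}\int_{B_t(x)}g\leq\CE(x,R)+A.
\end{equation}
Moreover $\CE$ is bounded from above, and $\CE(0,\rho)$ has a limit in $[-\infty,\infty)$ as $\rho\to0$.
\end{lemma}

\begin{proof}
The tensor $T=\nabla u\otimes\nabla u-(\frac12|\nabla u|^2-e^u)\,{\rm Id}$ is integrable, and ${\rm div}\,T=-g\nabla u$ away from $0$. So $\int T:DX=\int g\nabla u\cdot X$ for every field $X\in C_c^1(B_{r_0})$ vanishing near $0$. This extends to the case $X(0)=0$, because $D(\eta_\epsilon X)$ then stays bounded. Hence there is $F\in\R^3$ such that, for all $X$,
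\[
\int T:DX=\int X\cdot d\nu,\qquad\nu=g\nabla u\,dx+F\delta_0.
\]
Let $A$ be the total variation of $\nu$, and let $I(\rho)=\int_{B_\rho(x)}(\frac12|\nabla u|^2-e^u)$. Take for $X$ approximations of $(x'-x){\bf 1}_{B_\rho(x)}$. For almost every $\rho$ we obtain
\[
\rho I'-I=\rho\int_{\partial B_\rho(x)}(\partial_{\bf n}u)^2-2\int_{B_\rho(x)}e^u+\int_{B_\rho(x)}(x'-x)\cdot d\nu.
\]
Now $-\int_{B_\rho(x)}e^u=\int_{\partial B_\rho(x)}\partial_{\bf n}u+\int_{B_\rho(x)}g$, and $8\pi\partial_\rho a=2\rho^{-2}\int_{\partial B_\rho(x)}\partial_{\bf n}u+16\pi/\rho$. Therefore
\[
\partial_\rho\CE=\frac1\rho\int_{\partial B_\rho(x)}\Big(\partial_{\bf n}u+\frac2\rho\Big)^2+\frac2{\rho^2}\int_{B_\rho(x)}g+\frac1{\rho^2}\int_{B_\rho(x)}(x'-x)\cdot d\nu.
\]
By Fubini's theorem the last term has norm at most $A$ in $L^1(d\rho)$. This gives \eqref{M} and the existence of the limit. The upper bound follows by taking $R=R_0$.
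\end{proof}

Large values of $u$ force the energy to stay bounded from below. The proof uses the usual doubling argument (compare \cite{PQS}).

\begin{lemma}\label{peak}
There is a constant $K$ with the following property. If $0<2d\leq|x|\leq R_0/4$ and $d^2e^{u(x)}\geq4$, there is $x^*\in B_d(x)$ such that $\CE(x^*,\rho)\geq-K$ for all $\rho\in[d,R_0]$.
\end{lemma}

\begin{proof}
Let $x^*$ maximise $(d-|x'-x|)^2e^{u(x')}$ over $\overline B_d(x)$, and set $\ell=e^{-u(x^*)/2}$. Then $d-|x^*-x|\geq2\ell$, so $e^u\leq4\ell^{-2}$ in $B_\ell(x^*)$. By \eqref{lin} and the Harnack inequality for $u(x^*)+\ln4-u$, we have $u\geq u(x^*)-C$ on $\overline B_{\ell/4}(x^*)$. Hence $\CE(x^*,\ell/4)\geq-C$, and \eqref{M} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

{\it Step 1: the case $\CE(0,\rho)\to-\infty$.} Fix $R$ with $\CE(0,R)<-K$. By continuity, $\CE(x^*,R)<-K$ for all $x^*$ close to $0$. Lemma \ref{peak} with $d=|x|/2$ then shows that $|x|^2e^{u(x)}<16$ near $0$.

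\smallskip\noindent{\it Step 2: consequences of a finite limit.} From now on $\CE(0,\rho)$ has a finite limit. By \eqref{M}, $\CD(0;0,R_0)<\infty$ and $r^{-1}\int_{B_r}g\to0$. By \eqref{aa}, for every fixed $\theta>0$,
\[
a(0,\theta r)-a(0,r)\to0,\quad\text{that is,}\quad\int_{\theta r}^r\big(\Theta(0,\rho)-8\pi\big)\frac{d\rho}\rho\to0.
\]
Since $\rho\,\Theta(0,\rho)$ is nondecreasing, taking $\theta$ close to $1$ shows that $\Theta(0,r)\to8\pi$. Set $J(r)=\frac1{2r}\int_{B_r}|\nabla u|^2$. We conclude that, as $r\to0$,
\begin{equation}\label{J}
\frac1r\int_{B_r}e^u\to8\pi,\qquad J(r)+8\pi a(0,r)\ \text{converges},\qquad J(\theta r)-J(r)\to0.
\end{equation}
In particular $a(0,r)$ is bounded from above.

\smallskip\noindent{\it Step 3: $a(0,r)$ is bounded from below.} Suppose that $L=-a(0,r)\to\infty$ along a sequence $r\to0$. In this step all quantities refer to $\tilde u=u(r\,\cdot)+2\ln r$, and $C$, $c$ do not depend on $r$. For large $L$ we have
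\[
\int_{B_4}|\nabla\tilde u|^2\leq CL,\qquad\int_{B_4}(-\Delta\tilde u)\leq C,\qquad\int_{B_1}e^{\tilde u}\geq7\pi.
\]
Test the equation with truncations of $\eta^2\tilde u_+$, where $\eta$ is a cut-off function, as in \cite{DH}. Since $\tilde u_+^2\leq2e^{\tilde u}$, we get $\int_{B_1}\tilde u_+e^{\tilde u}\leq CL$. So, for a suitable constant $C_1$, the set $B_1\cap\{\tilde u>C_1L\}$ carries a mass at most $\pi$ for the measure $e^{\tilde u}dx$. The set $B_1\cap\{\tilde u\leq0\}$ carries at most $\frac{4\pi}3$. Consequently there is an integer $k\in[0,C_1L]$ such that
\[
E=\{x\in B_1\setminus\{0\}:k<\tilde u(x)\leq k+1\}\quad\text{satisfies}\quad|E|\geq\rho^2,\quad\text{where }\rho^2=\frac{ce^{-k}}L<1.
\]
By Fubini's theorem, $\int_{B_1}\Theta(x,t)\,dx\leq Ct^2$ for $t\leq1$. Hence some $x\in E$ satisfies
\[
\Theta(x,\rho)+\int_0^\rho\Theta(x,t)\frac{dt}t\leq C.
\]
At this point the first relation in \eqref{aa} gives
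\[
a(x,\rho)=\tilde u(x)+2\ln\rho-\frac1{4\pi}\int_0^\rho\Theta(x,t)\frac{dt}t\geq-\ln L-C.
\]
Thus $\CE(x,\rho)\geq8\pi a(x,\rho)-\Theta(x,\rho)\geq-C\ln L$. As $\CE$ is bounded from above, \eqref{M} yields $\CD(x;\rho,2)\leq C\ln L$. Since $\ln\frac2\rho\leq CL$, the second relation in \eqref{aa} gives
\[
a(x,2)\geq-C\sqrt{L\ln L}.
\]
On the other hand, the average of $\tilde u$ on $\partial B_1$ is $-L$. The Poincar\'e and trace inequalities in $B_4$ give $a(x,2)\leq-L+C\sqrt L$. This is a contradiction for large $L$.

\smallskip\noindent{\it Step 4: end of the proof.} By Step 3 and \eqref{J}, $J$ is bounded. Suppose that $r_i^2e^{u(x_i)}\to\infty$, with $r_i=|x_i|\to0$. The functions $u_i=u(r_i\,\cdot)+2\ln r_i$ are bounded in $H^1(B_2)$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to some $u_\infty$. Since $\CD(0;0,2r_i)\to0$, we have $x\cdot\nabla u_\infty=-2$. So $u_\infty=-2\ln r+\omega(\sigma)$ with $\omega\in H^1(S^2)$.

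By Trudinger's inequality, $e^{3\omega}\in L^1(S^2)$. By Jensen's inequality, the average of $u_\infty$ on any ball of radius $\delta$ contained in $B_2\setminus B_{1/2}$ is then at most $-\ln\delta+C$, with $C$ independent of $\delta$.

Fix $\delta\in(0,\frac18)$. For large $i$, Lemma \ref{peak} provides $x_i^*\in B_{\delta r_i}(x_i)$ with $\CE(x_i^*,\delta r_i)\geq-K$. As $u$ is superharmonic, its average on a sphere does not exceed its average on the enclosed ball. Hence
\[
\limsup_{i\to\infty}a(x_i^*,\delta r_i)\leq\ln\delta+C.
\]
The ball $B_{\delta r_i}(x_i^*)$ lies between the spheres of radii $r_i^\pm=(1\pm2\delta)r_i$ centred at $0$. So, by \eqref{J},
\[
\frac1{2\delta r_i}\int_{B_{\delta r_i}(x_i^*)}|\nabla u|^2\leq\frac{(1+2\delta)J(r_i^+)-(1-2\delta)J(r_i^-)}\delta=4J(r_i)+o(1).
\]
Therefore $-K\leq4\sup J+8\pi(\ln\delta+C)$, which is false for small $\delta$.\qed

\section{Local behaviour of solutions}

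\subsection{Proof of Theorem \ref{T2}}

By \eqref{H} we can choose $K_1$ such that $V=K_1-2\ln|x|-u\geq1$. By \eqref{lin}, near $0$ we have $\Delta V+b\cdot\nabla V=O(|x|^{-2})$ with $|b|\leq C/|x|$. Since $V\geq1$, the Harnack inequality and the gradient estimate on dyadic annuli give, for small $|x|$,
\begin{equation}\label{Har}
C^{-1}\bar V(|x|)\leq V(x)\leq C\bar V(|x|),\qquad|x||\nabla u(x)|\leq C\bar V(|x|).
\end{equation}
The flux $F(r)=r^{N-1}\bar u'(r)$ satisfies $F'=-r^{N-1}\overline{(e^u+g)}<0$. So it has a limit $F_0\in(-\infty,\infty]$ as $r\to0$. If $F_0<0$, then $\bar u\geq cr^{2-N}$ for small $r$, which contradicts \eqref{H}. Three cases remain.

\smallskip\noindent{\it Step 1: case $F_0=0$.} Then $\bar u'<0$, so $\bar V(r)\leq C\ln\frac1r$ for small $r$. By \eqref{Har}, $|x|^2g\leq C|x|^\delta$ with $\delta=\frac{2-q}2$. Put $r=e^{-t}$, $Y(t)=\bar V(r)$ and $\Phi(t)=-r\bar u'(r)$. Integrate the equation for $F$ from $0$, and use $|x|^2e^u=e^{K_1-V}$ together with \eqref{Har}. This gives
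\[
Y'=2-\Phi,\qquad0\leq\Phi(t)\leq C\int_t^\infty e^{-(N-2)(\tau-t)}e^{-Y(\tau)/C}d\tau+Ce^{-\delta t}.
\]
In particular $Y'$ is bounded, so $Y(\tau)\geq\frac12Y(t)$ for $0\leq\tau-t\leq cY(t)$. Splitting the integral at $\tau=t+cY(t)$, we find, with a smaller $c>0$,
\[
\Phi(t)\leq Ce^{-cY(t)}+Ce^{-\delta t}.
\]
Hence there are $Y_0$ and $t_0$ such that $Y'(t)\geq1$ whenever $t\geq t_0$ and $Y(t)\geq Y_0$.

If $Y<Y_0$ on $[t_0,\infty)$, then $V$ is bounded by \eqref{Har}. In that case \cite[Theorem 1.8]{BGV}, recalled in \eqref{conv}, gives Assertion 2.

Otherwise $Y'\geq1$ for all large $t$. Then \eqref{Har} gives $e^u+g\leq C|x|^{c-2}$ for some $c>0$, so $e^u+g\in L^p$ for some $p>\frac N2$. The Newtonian potential of this function is bounded. It differs from $u$ by a function which is harmonic in the punctured ball and is $O(\ln\frac1{|x|})$, and whose singularity is therefore removable. So $u$ is bounded and belongs to $W^{2,p}$ near $0$. Since $q<2$ and $p>\frac N2$, the usual bootstrap shows that $u$ is regular.

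\smallskip\noindent{\it Step 2: case $0<F_0\leq\infty$, upper estimate.} Set $U=-u$. Near $0$ we have $\bar U\geq cr^{2-N}$, so \eqref{Har} holds with $U$ in place of $V$. In particular $U\to\infty$. Jensen's inequality gives, for small $r$,
\[
(F^{1-q})'\geq m(q-1)r^{-(N-1)(q-1)}.
\]
Since $F^{1-q}>0$, the right-hand side must be integrable at $0$. Hence $q<\frac N{N-1}$ and $F^{1-q}\geq-\frac m\kappa r^{N-(N-1)q}$. Integrating once more,
\begin{equation}\label{up}
\bar U(r)\leq\Lambda r^{-\beta}+C.
\end{equation}

\noindent{\it Step 3: case $0<F_0<\infty$.} Then $r^{N-2}\bar U(r)\to F_0/(N-2)$. By \eqref{Har}, the functions $r^{N-2}U(r\,\cdot)$ are locally bounded in $C^1(\R^N\setminus\{0\})$, and their Laplacians are locally $O(r^{N-(N-1)q})$. Any limit as $r\to0$ is nonnegative and harmonic in $\R^N\setminus\{0\}$, hence of the form $c_1|x|^{2-N}+c_2$. The constants are determined by the spherical averages. This gives Assertion 3, with $\gamma=-F_0/(N-2)$.

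\smallskip\noindent{\it Step 4: case $F_0=\infty$.} Now $|x|^{N-2}U(x)\to\infty$ by \eqref{Har}. We use comparison functions of the kind introduced in \cite{BGV}. For $m'>m$ and $k\geq1$, the function
\[
\psi_k(r)=\int_r^\rho t^{1-N}\Big(k^{1-q}-\frac{m'}\kappa t^{N-(N-1)q}\Big)^{-\frac1{q-1}}dt
\]
solves $\Delta\psi=m'|\nabla\psi|^q$ and is $O(r^{2-N})$. Choose $\rho$ so small that $U\geq0$ and $(m'-m)|\nabla\psi_1|^q>1$ for $0<|x|\leq\rho$. At an interior maximum of $\psi_k-U$ we would have $m'|\nabla\psi_k|^q\leq m|\nabla\psi_k|^q+1$. This is impossible, because $|\nabla\psi_k|\geq|\nabla\psi_1|$. Hence $U\geq\psi_k$ in $B_\rho\setminus\{0\}$. Letting $k\to\infty$ and then $m'\to m$, we obtain
\[
\liminf_{x\to0}|x|^\beta U(x)\geq\Lambda.
\]
By \eqref{Har} and \eqref{up}, the functions $r^\beta U(r,\cdot)$ are uniformly Lipschitz on $S^{N-1}$, and their averages are at most $\Lambda+o(1)$. So they converge uniformly to $\Lambda$, which is Assertion 4. The four assertions are clearly exclusive.\qed

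\subsection{Proof of Corollary \ref{C}}

By Theorem \ref{T1} and Lemma \ref{fin}, $u$ satisfies \eqref{H} and is bounded from below. Apply Theorem \ref{T2} if $m>0$, and item 2 of Section 2 if $m=0$. Either $u$ is regular or \eqref{conv} holds, and then $\omega$ is given by \eqref{Mob}.\qed

\section{Existence of solutions}

We now prove Theorem \ref{T3}. The idea is to start from a solution which is singular on the whole of $\{y=0\}$, and to smooth it out at a scale $\ve$ which vanishes only at the origin. We set
\[
r=|x|,\qquad\rho=|y|,\qquad p=\frac{2j}3>1,\qquad\ve=r^p,\qquad s=\frac\rho\ve,
\]
\[
\CN(u)=\Delta u+e^u+m|\nabla u|^q,\qquad H(\xi)=e^{-\xi}-1+\xi\geq0.
\]
All functions are radial in $y$. We work in $B_{2R}\setminus\{0\}$ with $R$ small, and constants do not depend on $R$.

\subsection{The profiles}

The function $u_0=\ln(18/\rho^2)$ solves $-\Delta u=e^u$ for $\rho>0$. The following facts on radial solutions in $\R^{11}$ are classical when $m=0$. For the existence statement in Assertion 2, compare \cite[Theorem 1.14]{BGV}.

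\begin{lemma}\label{prof}
1- There is a smooth, radial, decreasing solution $W$ of $-\Delta W=e^W$ in $\R^{11}$ such that $\Psi(s)=\ln(18/s^2)-W(s)$ is positive, and $\Psi_1=\Psi-s^{-3}$ satisfies $|(s\partial_s)^i\Psi_1|\leq Cs^{-5}$ for $s\geq1$ and $0\leq i\leq2$.

\noindent 2- For small $\rho>0$ there is a solution $u_*=u_0+\vartheta(\rho)$ of \eqref{E} with $|(\rho\partial_\rho)^i\vartheta|\leq C\rho^{2-q}$ for $0\leq i\leq2$.
\end{lemma}

\begin{proof}
1- Take any smooth radial solution $W$. In the variable $\tau=\ln s$ we have $\ddot\Psi+9\dot\Psi+18(1-e^{-\Psi})=0$, that is,
\begin{equation}\label{ode}
(\partial_\tau+3)(\partial_\tau+6)\Psi=18H(\Psi).
\end{equation}
Moreover $\Psi$ and $\dot\Psi$ are $O(|\tau|)$ at $-\infty$. Hence $e^{6\tau}(\dot\Psi+3\Psi)$, and then $e^{3\tau}\Psi$, are positive and increasing. It follows that $e^{9\tau}\dot\Psi$ is negative. So $\Psi$ decreases to a limit, which by the equation must be $0$. The exponents of the linearised equation are $-3$ and $-6$, and $H(\Psi)=O(\Psi^2)$. Thus $\Psi=c\,e^{-3\tau}+O(e^{-5\tau})$, with the corresponding estimates on derivatives. Here $c>0$, because $e^{3\tau}\Psi$ increases. A rescaling of $W$ makes $c=1$.

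2- In the variable $\tau=\ln\rho$ the equation reads
\[
(\partial_\tau+3)(\partial_\tau+6)\vartheta=-18H(-\vartheta)-me^{(2-q)\tau}|2-\dot\vartheta|^q.
\]
Invert the left-hand side by integrating from $-\infty$. For $\tau_0$ sufficiently negative, this defines a contraction on a large ball for the norm $\sup_{\tau\leq\tau_0}e^{-(2-q)\tau}(|\vartheta|+|\dot\vartheta|)$.
\end{proof}

Let $L_0=\Delta+18\rho^{-2}$. For $\psi=\psi(\rho,z)$ a direct computation gives
\begin{equation}\label{conj}
L_0(\rho^{-3}\psi)=\rho^{-3}\Big(\psi_{\rho\rho}+\frac4\rho\psi_\rho+\Delta_z\psi\Big).
\end{equation}
The operator on the right is the Laplacian of $\R^n=\R^5\times\R^{N-11}$, acting on functions radial in the first factor. Solving for the coefficients one after another, we find a polynomial
\[
P=\sum_{i=0}^jc_i\rho^{2i}|z|^{2j-2i},\qquad c_0=1,
\]
which is harmonic in $\R^n$. Then $L_0(\rho^{-3}P)=0$. Moreover $Q=P-r^{2j}$ is the product of $\rho^2$ and a homogeneous polynomial of degree $2j-2$.

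\subsection{The approximate solution}

Let $\lambda_0=\min\{p-1,2-q\}$, which lies in $(0,1)$. Fix $\lambda\in(0,\lambda_0)$, and then $\eta\in(0,\frac1N)$ with $\eta(p-1)<\lambda$. Put $\alpha=3+\eta$. Since $\alpha(9-\alpha)>18$, we can fix $c_*\in(0,1)$ with
\[
18+c_*^2e^{W(0)}<\alpha(9-\alpha).
\]
We define
\[
d=(\rho^2+c_*^2\ve^2)^{1/2},\qquad w=r^{2j+\lambda+\eta}d^{-\alpha}=r^\lambda\Big(\frac\ve d\Big)^3\Big(\frac rd\Big)^\eta,
\]
\[
V=\ve^{-2}e^{W(s)}=18\rho^{-2}e^{-\Psi(s)}.
\]
Then $c_*\ve\leq d\leq2r$, and
\begin{equation}\label{wV}
w\leq Cr^{\lambda-\eta(p-1)},\qquad d^2V\leq18+c_*^2e^{W(0)}.
\end{equation}
Let $\mathcal X\subset C^1$ and $\mathcal Y\subset L^\infty_{loc}$ be the spaces of functions on $B_R\setminus\{0\}$ with finite norms
\[
\|\phi\|_{\mathcal X}=\sup\frac{|\phi|+d|\nabla\phi|}w,\qquad\|f\|_{\mathcal Y}=\sup\frac{d^2|f|}w.
\]
Let $\chi=\chi(s)$ be smooth, equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$. The approximate solution is
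\[
u_a=W(s)-2\ln\ve+\chi\,\big(\vartheta(\rho)-\rho^{-3}Q\big).
\]
Note that $|\nabla\ve|\leq C\ve/r$ and $|\Delta\ve|\leq C\ve/r^2$. Hence, for a function $G(y,\ve)$, the Laplacian in $x$ differs from the Laplacian in $y$ at fixed $\ve$ by at most
\begin{equation}\label{freeze}
\frac C{rd}\Big(|\ve\partial_\ve G|+|(\ve\partial_\ve)^2G|+d\,|\nabla_y\,\ve\partial_\ve G|\Big).
\end{equation}

\begin{lemma}\label{app}
We have $|u_a-\ln V|\leq Cr^{\lambda_0}$, $|\nabla u_a|\leq C/d$ and $\|\CN(u_a)\|_{\mathcal Y}\leq CR^{\lambda_0-\lambda}$.
\end{lemma}

\begin{proof}
For $s\geq1$ we have $|\rho^{-3}Q|\leq C(\ve/r)^2$. The derivatives of order $i\leq2$ of $\chi(\vartheta-\rho^{-3}Q)$ are therefore $O(r^{\lambda_0}d^{-i})$. This gives the first two estimates. For the third it is enough to prove that
\begin{equation}\label{err}
|\CN(u_a)|\leq Cr^{\lambda_0}(\ve/d)^3d^{-2}.
\end{equation}

For $s\leq2$, $d$ is comparable to $\ve$. By \eqref{freeze}, $\Delta\ln V+V=O(r^{p-1}\ve^{-2})$. Also $m|\nabla u_a|^q=O(\ve^{2-q}\ve^{-2})$. So \eqref{err} holds there.

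For $s\geq2$, $d$ is comparable to $\rho$. Since $\ve^3=r^{2j}$, we have $u_a=u_*-\Xi$, where
\[
\Xi=\Psi(s)+\rho^{-3}Q=\rho^{-3}P+\Psi_1(s),\qquad|\Xi|+\rho|\nabla\Xi|\leq Cs^{-3}.
\]
Using $\CN(u_*)=0$ and $e^{u_*}=18\rho^{-2}+O(\rho^{-q})$, we get
\[
\CN(u_a)=-L_0\Xi+18\rho^{-2}H(\Xi)+O(\rho^{-q}s^{-3}).
\]
By \eqref{ode} and \eqref{freeze},
\[
L_0\Xi=L_0\big(\Psi_1(s)\big)=18\rho^{-2}H(\Psi(s))+O\Big(\frac{s^{-5}}{r\rho}\Big).
\]
Finally $|H(\Xi)-H(\Psi(s))|\leq Cs^{-3}(\ve/r)^2$. Altogether $|\CN(u_a)|\leq C\rho^{-2}s^{-3}(\rho^{2-q}+\ve/r)$, which gives \eqref{err}.
\end{proof}

\subsection{The linearised operator}

\begin{lemma}\label{inv}
There is a linear map $S:\mathcal Y\to\mathcal X\cap W^{2,2N}_{loc}$ such that
\[
\|Sf\|_{\mathcal X}\leq C\|f\|_{\mathcal Y},\qquad\|(\Delta+V)Sf-f\|_{\mathcal Y}\leq CR^{\eta(p-1)}\|f\|_{\mathcal Y}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{\mathcal Y}=1$, and extend $f$ by $0$.

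\smallskip\noindent{\it Step 1: a barrier.} At fixed $\ve$,
\[
-\Delta_yd^{-\alpha}=\alpha\big((9-\alpha)\rho^2+11c_*^2\ve^2\big)d^{-\alpha-4}\geq\alpha(9-\alpha)d^{-\alpha-2}.
\]
The terms of $\Delta w$ in which a derivative falls on $\ve$ or on the power of $r$ are $O(w/(rd))$. By \eqref{wV}, the choice of $c_*$ and Young's inequality, there are $c,M>0$ such that
\[
-(\Delta+V-Mr^{-2})w\geq c\,d^{-2}w\quad\text{in }B_{2R}\setminus\{0\}.
\]
So this operator satisfies the maximum principle in each annulus $B_{2R}\setminus B_{1/k}$. We solve
\[
(\Delta+V-Mr^{-2})\phi_1=f
\]
in this annulus, with zero boundary values. The solutions are bounded by $w/c$. They converge as $k\to\infty$, because they are monotone in $k$ for each of the data $f_+$ and $f_-$. The limit $\phi_1$ is linear in $f$, and $|\phi_1|\leq w/c$. Interior estimates on balls of radius a small multiple of $d$ give $\|\phi_1\|_{\mathcal X}\leq C$.

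\smallskip\noindent{\it Step 2: removing the term $Mr^{-2}\phi_1$.} Regard $h=-M\rho^3r^{-2}\phi_1$, extended by $0$ outside $B_{2R}$, as a function on $\R^n$. It satisfies
\[
|h|\leq Cr^{2j+\lambda-2}(r/\rho)^\eta.
\]
Let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^n$. Let $\Gamma_{2j}(x,\xi)$ be the Taylor polynomial of degree $2j$ of $x\mapsto\Gamma(x-\xi)$ at $x=0$, which is harmonic in $x$. Define
\[
\psi(x)=\int_{\R^n}\big(\Gamma(x-\xi)-\Gamma_{2j}(x,\xi)\big)h(\xi)\,d\xi.
\]
For $|\xi|\geq2|x|$ the kernel is $O(|x|^{2j+1}|\xi|^{1-n-2j})$. For $|\xi|\leq2|x|$ it is $O(|x-\xi|^{2-n}+|x|^{2j}|\xi|^{2-n-2j})$. Since $0<\lambda<1$ and $\rho^{-\eta}\in L^n_{loc}(\R^n)$, each part of the integral is $O(|x|^{2j+\lambda})$. Moreover $\Delta\psi=h$, and $\psi$ depends only on $(\rho,z)$.

By \eqref{conj}, $\phi_2=\rho^{-3}\psi$ solves $L_0\phi_2=-Mr^{-2}\phi_1$ for $\rho>0$. Interior estimates on balls of radius $\rho/4$ give
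\begin{equation}\label{phi2}
|\phi_2|+\rho|\nabla\phi_2|\leq Cr^{2j+\lambda}\rho^{-3}\leq C(\rho/r)^\eta w\quad\text{in }B_R\cap\{s\geq1\}.
\end{equation}

\noindent{\it Step 3: conclusion.} Set $Sf=\phi_1+\chi\phi_2$. Then $\|Sf\|_{\mathcal X}\leq C$, and
\[
(\Delta+V)Sf-f=(1-\chi)Mr^{-2}\phi_1+\chi(V-18\rho^{-2})\phi_2+2\nabla\chi\cdot\nabla\phi_2+\phi_2\Delta\chi.
\]
The first term is supported in $\{s\leq2\}$ and is at most $C(\ve/r)^2d^{-2}w$. The others are supported in $\{s\geq1\}$, where $|V-18\rho^{-2}|\leq C\rho^{-2}s^{-3}$. By \eqref{phi2} they are at most
\[
Cs^{-3}(\rho/r)^\eta d^{-2}w\leq C(\ve/r)^\eta d^{-2}w.
\]
Since $\ve/r=r^{p-1}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Write $\CN(u_a+\phi)=\CN(u_a)+(\Delta+V)\phi+\CR(\phi)$, where
\[
\CR(\phi)=e^{u_a}(e^\phi-1)-V\phi+m\big(|\nabla u_a+\nabla\phi|^q-|\nabla u_a|^q\big).
\]
For $\phi,\phi'$ in a fixed ball of $\mathcal X$, Lemma \ref{app} and \eqref{wV} give
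\[
|\CR(\phi)-\CR(\phi')|\leq C(r^{\lambda_0}+w)d^{-2}|\phi-\phi'|+Cd^{1-q}|\nabla(\phi-\phi')|.
\]
So the Lipschitz constant of $\CR:\mathcal X\to\mathcal Y$ on that ball tends to $0$ with $R$. By Lemmas \ref{app} and \ref{inv}, for small $R$ the map
\[
f\mapsto f-\CN(u_a+Sf)=-\CN(u_a)+\big(f-(\Delta+V)Sf\big)-\CR(Sf)
\]
is a contraction of the unit ball of $\mathcal Y$. If $f$ is its fixed point, then $u=u_a+Sf$ solves \eqref{E} in $B_R\setminus\{0\}$, and $u$ is $C^2$ there by elliptic regularity.

We have $u=\ln V+o(1)$ as $x\to0$, and $|\nabla u|\leq C/d$. By Lemma \ref{prof}, $V$ is comparable to $d^{-2}$. This proves \eqref{II}. After reducing $R$, the solution is positive. The integrability of the gradient follows from $|\nabla u|\leq C/|y|$.\qed

\medskip\noindent{\it Remark.} For $m=0$ these solutions are stable near $0$. Indeed $e^u\leq(18+o(1))|y|^{-2}$, while the Hardy constant of $\R^{11}$ is $\frac{81}4$. Let $t$ be a large regular value of $u$, and let $\Omega$ be the component of $\{u>t\}\cup\{0\}$ containing $0$. Then $v=u-t\in H^1_0(\Omega)$ is an unbounded stable solution of $-\Delta v=e^te^v$. By \cite{BVz}, such a solution is the extremal solution of the Gelfand problem in $\Omega$. So $e^v$ need not be $O(|x|^{-2})$ at an isolated singularity of an extremal solution. This bears on a question of Brezis discussed in \cite{FF}.

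\end{document}
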